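\documentclass[11pt, a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage{enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\Oinf}{\mathcal{O}_{\infty}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Kalg}{\mathbf{K}}
\newcommand{\Aalg}{\mathbf{A}}
\newcommand{\Lt}{\widetilde{L}}
\DeclareMathOperator{\Aut}{Aut}
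\DeclareMathOperator{\colim}{colim}

\begin{document}

\title[A continuous-trace model for higher twisted $K$-theory]{A continuous-trace model for higher twisted $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every twist of complex $K$-theory arises from an ordinary twist, i.e.\ a class in $H^3$, by integration over the fibers of a bundle of finite-dimensional manifolds. Given a finite complex $X$ and a class in $[X,BGL_1(KU)]$, there is an open subset of $X \times \R^N$, locally trivial over $X$, which is the spectrum of a continuous-trace algebra $KK_X$-equivalent to the section algebra of the associated $\Oinf \otimes \K$-bundle. The main step is a multiplicative and delooped form of Segal's splitting theorem: the map $BGL_1(\Sigma^\infty_+\CP^\infty) \to BGL_1(KU)$ has a section. We also prove that non-compact fibers are necessary. Up to torsion, bundles of compact manifolds produce only the ordinary twists.
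\end{abstract}

\maketitle

\section{Introduction}
Twisted $K$-theory began with the work of Donovan and Karoubi \cite{DK}, who attached $K$-groups to a bundle of matrix algebras over a space $X$. Rosenberg \cite{Ros} and Atiyah and Segal \cite{AS} took the compact operators $\K$ as the fiber and thereby reached all classes in $H^3(X,\Z)$. We will call these twists \emph{ordinary}. They are objects of classical geometry: a bundle of compact operators is described by a gerbe, i.e.\ by line bundles on the double overlaps of a cover, and its sections form a continuous-trace $C^*$-algebra. Most applications rest on this description, among them $D$-brane charges \cite{BCMMS}, geometric cycles and index theory \cite{Wang, BCW} and the theorem of Freed, Hopkins and Teleman \cite{FHT}.

Stable homotopy theory provides many more twists \cite{MS, ABGHR}. They form the group $[X,BGL_1(KU)]$, which for a finite complex is rationally the sum of all $H^{2k+1}(X,\Q)$ with $k \geq 1$. Atiyah and Segal mention the higher twists in \cite[Sec.\ 3]{AS} and leave open how to approach them geometrically. An operator algebraic answer was found by Dadarlat and Pennig, who identified $BGL_1(KU)$ with the classifying space for bundles of stabilized Cuntz algebras $\Oinf \otimes \K$ \cite{DP1, DP2}. Pennig then proved that the section algebras of these bundles compute higher twisted $K$-theory and $K$-homology \cite{Pen}. The fibers in this model are simple and purely infinite, so they are far from the algebras that occur for gerbes. Direct constructions of such bundles have been given in special situations, for example over suspensions \cite[Sec.\ 4]{Pen}, from cohomotopy classes \cite{Brook} and from exponential functors over $SU(n)$ \cite{EP}.

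The purpose of this paper is to prove that the ordinary twists already account for all the higher ones, provided that one may add finitely many dimensions to the space. Let $X$ be a finite CW-complex, let $\tau$ be any twist over $X$ and let $\cA$ be the corresponding $\Oinf \otimes \K$-bundle. Our main result, Thm.\ \ref{thm:main}, produces an open subset $E \subset X \times \R^N$, which is a locally trivial fiber bundle over $X$, and a bundle of compact operators $\cK \to E$ together with a $KK_X$-equivalence
\[
	C_0(E,\cK) \sim C(X,\cA)\ .
\]
In particular, the $\tau$-twisted $K$-theory of $X$ is the ordinary twisted $K$-theory of $E$ with compact supports, and the $\tau$-twisted $K$-homology of $X$ is the ordinary twisted $K$-homology of $E$. If $X$ is a closed smooth manifold, then $E$ is a smooth manifold as well, and the methods developed for gerbes can be applied to it.

In Section 2 we fix the passage from bundles of $C^*$-algebras to bundles of $KU$-module spectra and show that it detects $KK_X$-equivalence in the cases we need. We then use Poincar\'e duality to express the spectra associated to $(E,\cK)$ as Thom spectra. These are defined over the ring spectrum $R = \Sigma^\infty_+\CP^\infty$, which leads to the problem of lifting twists along the canonical map $R \to KU$.

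This problem is solved in the next section, where we prove that $BGL_1(R) \to BGL_1(KU)$ has a section (Thm.\ \ref{thm:splitting}). Segal showed that $\Omega^\infty R \to \Omega^\infty KU$ has one \cite{Seg} (see also \cite{Becker}), which is enough to lift twists over suspensions. Crabb delooped this splitting with respect to the \emph{additive} structure \cite{Crabb1, Crabb2}, and Schwede recently gave a global equivariant refinement \cite{Schwede}. Twists require the \emph{multiplicative} delooping. We pass from one to the other with Rezk's logarithm \cite{Rezk}. The class that has to be exponentiated is not in the image of the logarithm over $\Z_p$, but it is over the Witt vectors of $\overline{\F}_p$. Its exponential fails to be Frobenius invariant only by a line bundle, and this allows us to descend. The algebra behind this step is modeled on Dwork's lemma and Lang's theorem.

Section 4 turns the lift into a fibration with finite fibers and then, by the fiber smoothing theorem of Casson and Gottlieb \cite{CG}, into a bundle of open manifolds. Using the index theorem of Dwyer, Weiss and Williams \cite{DWW} and a calculation by Ausoni and Rognes \cite{AR}, we also show that the fibers cannot be compact unless a nonzero multiple of $\tau$ is ordinary (Thm.\ \ref{thm:compact}). The classes in $H^5, H^7, \dots$ are therefore obstructions to compactifying $E$ fiberwise.

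The general construction involves obstruction theory and is not explicit. In the last section we treat spheres, where it can be written down: every twist over $S^{2k+1}$ with $k \geq 1$ comes from a fibration with fiber $S^2 \vee S^3$, whose clutching function is an iterated Whitehead product.

\section{Twisted $K$-theory}

\subsection{Bundles of $KU$-module spectra}
Throughout the paper $X$ denotes a finite CW-complex, all bundles are locally trivial, and limits and colimits of spectra are understood in the homotopical sense. Let $A$ be an $E_\infty$-ring spectrum. A \emph{local system} of $A$-modules on a space is a functor from its $\infty$-groupoid to the $\infty$-category of $A$-modules \cite{ABGHR}. For a map $q \colon E \to X$ the pullback $q^*$ has a left adjoint $q_!$ and a right adjoint $q_*$. Their values at $x \in X$ are the colimit and the limit over the homotopy fiber.

A \emph{twist} is a local system $\tau$ of $KU$-modules, all of whose values are equivalent to $KU$. Equivalence classes of twists form the group $gl_1(KU)^1(X) = [X,BGL_1(KU)]$, which we write additively. The twisted $K$-groups are
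\[
	K^{-i}_\tau(X) = \pi_i\bigl(\lim\nolimits_X \tau\bigr)\ , \qquad K_i^\tau(X) = \pi_i\bigl(\colim_X \tau\bigr)\ .
\]

For a separable $C^*$-algebra $B$ let $KU^B$ be the $KU$-module spectrum from \cite[Sec.\ 2.3]{Pen}, which satisfies $\pi_*(KU^B) = K_*(B)$. It is a continuous functor of $B$. A bundle of $C^*$-algebras $\cB$ therefore gives a local system $KU^{\cB}$, and a continuous family of $*$-homomorphisms between bundles gives a map of local systems. We will use the following known facts.
\begin{enumerate}[(K1)]
	\item Evaluation induces an isomorphism $K_*(C(X,\cB)) \cong \pi_*(\lim_X KU^{\cB})$. This is the Mayer-Vietoris induction over the cells of $X$.
	\item If the fibers are nuclear and satisfy the UCT, then $KU^{\cB} \wedge_{KU} KU^{\cB'} \to KU^{\cB \otimes \cB'}$ is an equivalence by the K\"unneth theorem.
	\item The assignment $\cA \mapsto KU^{\cA}$ is an isomorphism from the group of isomorphism classes of $\Oinf \otimes \K$-bundles over $X$ onto $[X,BGL_1(KU)]$ \cite{DP1, DP2, Pen}.
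	\item If $\cK$ is a bundle of compact operators with Dixmier-Douady class $h$, then $KU^{\cK}$ is the twist $KU_h$ obtained from $h$ and the map $K(\Z,3) = B\CP^\infty \to BGL_1(KU)$ given by line bundles \cite{AGG, HS}. We fix the sign of $h$ by this requirement.
\end{enumerate}
We write $KK_X$ for Kasparov's representable $KK$-theory of $C(X)$-algebras \cite{Kas}.

\begin{lemma} \label{lem:KKX}
Let $\cA \to X$ be an $\Oinf \otimes \K$-bundle and let $\cB \to X$ be a bundle of separable nuclear $C^*$-algebras which satisfy the UCT. Then $C(X,\cA)$ and $C(X,\cB)$ are $KK_X$-equivalent if and only if $KU^{\cA} \simeq KU^{\cB}$.
\end{lemma}

\begin{proof}
By (K3) there is a bundle $\cA^-$ such that $\cA \otimes \cA^-$ is trivial. Since $\Oinf \otimes \K$ is $KK$-equivalent to $\C$, neither condition changes if we tensor both bundles with $\cA^-$. We may thus replace $\cA$ by the trivial bundle with fiber $\C$. By (K1) the group
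\[
	KK_X(C(X), C(X,\cB)) \cong K_0(C(X,\cB))
\]
consists of the homotopy classes of maps from the constant local system $KU$ to $KU^{\cB}$. Such a map is an equivalence if and only if it induces isomorphisms $K_*(\C) \to K_*(\cB_x)$ for all $x$. By the UCT this means that the class is a $KK$-equivalence in every fiber. For separable nuclear continuous fields over a finite-dimensional compact metrizable space, a $KK_X$-class is invertible if and only if it is so in every fiber \cite[Thm.\ 1.1]{Dad}.
\end{proof}

\subsection{Bundles of continuous-trace algebras}
Let $q \colon E \to X$ be a fiber bundle whose fibers $E_x$ are manifolds and let $\cK \to E$ be a bundle of compact operators. Over a small contractible open set $V \subset X$ we have $E|_V \cong V \times F$, and there $\cK$ is pulled back from $F$. Hence the algebras $C_0(E_x,\cK)$ form a bundle $\cB(E,\cK) \to X$ with section algebra $C_0(E,\cK)$. Its fibers have continuous trace, so Lemma~\ref{lem:KKX} applies to it.

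\begin{definition} \label{def:geometric}
A \emph{geometric family} over $X$ is a pair $(E,\cK)$, where $E$ is an open subset of $X \times \R^N$ for some even $N$, the projection $q \colon E \to X$ is a fiber bundle whose fibers have the homotopy type of finite complexes, and $\cK \to E$ is a bundle of compact operators. We call it a \emph{geometric twist} if $K_0(C_0(E_x,\cK)) \cong \Z$ and $K_1(C_0(E_x,\cK)) = 0$ for all $x \in X$. The product of two geometric families is $(E \times_X E', \cK \boxtimes \cK')$.
\end{definition}

The next lemma is twisted Poincar\'e duality in families.

\begin{lemma} \label{lem:duality}
Let $(E,\cK)$ be a geometric family and let $h \in H^3(E,\Z)$ be the class of $\cK$. Then $KU^{\cB(E,\cK)} \simeq q_!KU_h$.
\end{lemma}

\begin{proof}
Let $\widetilde{E}$ be the space of triples $(e,r,\theta)$. Here $e \in E$, the closed ball of radius $r > 0$ around $e$ in $\{q(e)\} \times \R^N$ lies in $E$, and $\theta$ is an isomorphism over this ball from the trivial bundle with fiber $\cK_e$ to $\cK$, which is the identity at $e$. The pairs $(e,r)$ form an open subset of $E \times (0,\infty)$ whose fibers over $E$ are intervals. Over this subset $\widetilde{E}$ is a bundle with contractible fiber, namely the space of based maps from a ball to $\Aut(\K)$. So $\widetilde{E} \to E$ is a weak equivalence.

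Rescaling and extension by zero associate to each triple a $*$-homomorphism
\[
	C_0(\R^N) \otimes \cK_e \to C_0(E_{q(e)},\cK)\ ,
\]
which depends continuously on the triple. We obtain a map $\Sigma^{-N}KU_h \to q^*KU^{\cB(E,\cK)}$ of local systems on $\widetilde{E} \simeq E$, and by adjunction a map $\Sigma^{-N}q_!KU_h \to KU^{\cB(E,\cK)}$.

To see that it is an equivalence, fix $x \in X$. For an open set $U \subset E_x$ let $\widetilde{U} \simeq U$ consist of the triples whose ball lies in $U$. The construction yields a map
\[
	\colim_{\widetilde{U}} \Sigma^{-N}KU_h \to KU^{C_0(U,\cK)}\ ,
\]
which is natural in $U$ and is an equivalence if $U$ is convex. Both sides send the union of two open sets to a pushout and countable increasing unions to colimits. The map is therefore an equivalence for finite unions of convex open sets and then for $U = E_x$. Finally, $N$ is even, so Bott periodicity removes the shift.
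\end{proof}

\subsection{Thom spectra over $\Sigma^\infty_+\CP^\infty$} \label{sec:R}
Since $\CP^\infty = \Omega^\infty\Sigma^2H\Z$, the spectrum $R = \Sigma^\infty_+\CP^\infty$ is an $E_\infty$-ring. It comes with a map $j \colon \Sigma^2H\Z \to gl_1(R)$ and a map of $E_\infty$-rings $\rho \colon R \to KU$, such that $\rho \circ j$ is the inclusion of the line bundles. Let $\Lt \in R^0(\CP^\infty)$ be the class of the identity map. Then $L = \rho(\Lt)$ is the universal line bundle. If $c \colon \Sigma^\infty\CP^\infty \to \Sigma^2H\Z$ denotes its first Chern class, then $j \circ c$ represents the unit $\Lt$. The restriction of $\Lt - 1$ to $\CP^1$ is a class $\beta \in \pi_2(R)$, which $\rho$ maps to the Bott element. By Snaith's theorem $\rho$ induces an equivalence $R[\beta^{-1}] \simeq KU$ \cite{Snaith}.

For a space $F$ with a map $h \colon F \to K(\Z,3)$ let $T(F)$ be the Thom spectrum, i.e.\ the colimit, of the local system $Bj \circ h \colon F \to BGL_1(R)$. It is the suspension spectrum $\Sigma^\infty_+P$ of the homotopy fiber $P$ of $h$. The functor $T$ from spaces over $K(\Z,3)$ to $R$-modules preserves colimits and satisfies
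\begin{equation} \label{eqn:thom}
	T(F) \wedge_R KU \simeq \colim_F KU_h\ .
\end{equation}
For the generator $\iota \colon S^3 \to K(\Z,3)$ the module $T(S^3)$ is the cofiber of $\beta \colon \Sigma^2R \to R$. In particular,
\begin{equation} \label{eqn:S3}
	T(S^3) \wedge_R KU \simeq 0\ .
\end{equation}

\section{The units of $\Sigma^\infty_+\CP^\infty$}
In this section we lift all twists of $KU$ to $R$. For a spectrum $M$ we denote by $M\langle n \rangle$ its cover with homotopy groups in degrees $\geq n$ and by $M_p$ its completion at a prime $p$. We put
\[
	bu = KU\langle 2 \rangle\ , \quad bsu = KU\langle 4 \rangle\ , \quad sl_1(A) = gl_1(A)\langle 1 \rangle\ , \quad bsu_\otimes = gl_1(KU)\langle 4 \rangle\ .
\]
For a connected based space $Y$ the group of homotopy classes of maps $\Sigma^\infty Y \to sl_1(A)$ is the multiplicative group $1 + \widetilde{A}^0(Y)$.

\subsection{The additive splitting}
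Let $I$ be the fiber of the augmentation $R \to \Sph$. The augmentation is split, so $I^*(X)$ is an ideal in $R^*(X)$. The class $\Lt - 1$ is an equivalence $\Sigma^\infty\CP^\infty \simeq I$. Hence $\rho$ restricts to a map $I \to bu$, whose composition with the Postnikov section $bu \to \Sigma^2H\Z$ is $c$. Part (b) of the following lemma is a form of Crabb's delooping of Segal's theorem. We include a short proof.

\begin{lemma} \label{lem:additive}
\begin{enumerate}[(a)]
	\item The maps $bsu^1(X) \to bu^1(X) \to K^1(X)$ are injective.
	\item The map $\rho \colon I^1(X) \to bu^1(X)$ is surjective.
	\item For each $v \in bsu^1(X)$ there are $n \geq 1$ and a map $g \colon \Sigma^\infty_+X \to \Sigma\Sigma^\infty\CP^n$, such that $\Sigma(L-1) \circ g = v$ in $K^1(X)$ and $\Sigma c \circ g = 0$ in $H^3(X,\Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first map in (a) is injective, because $c_1 \colon bu^0(X) \to H^2(X,\Z)$ is surjective. The second one is $[X,SU] \to [X,U]$, and $U \simeq S^1 \times SU$ as a space.

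For (b) it suffices to treat the universal case $X = SU(n)$, and by (a) it is enough to show that $I^1(SU(n)) \to K^1(SU(n))$ is surjective. The standard map $\Sigma\CP^{n-1} \to SU(n)$ has a stable retraction $r$ \cite{Miller}. Denote the suspension isomorphism by $\sigma$ and let
\[
	a_i = r^*\sigma\bigl((\Lt - 1)^i\bigr) \in I^1(SU(n))\ , \qquad 1 \leq i \leq n-1\ .
\]
The class $\rho(a_i)$ has skeletal filtration at least $2i+1$ and is represented in the Atiyah-Hirzebruch spectral sequence by $r^*\sigma(c^i)$. Restriction identifies the indecomposables of $H^*(SU(n),\Z)$ with $\widetilde{H}^*(\Sigma\CP^{n-1},\Z)$, so these classes generate the cohomology ring. It follows that the $\rho(a_i)$ generate $K^*(SU(n))$ as a $\Z[\beta^{\pm 1}]$-algebra. Thus $K^1(SU(n))$ is spanned by the images of the elements $\beta^k a_{i_0} \cdots a_{i_{2k}}$ with $k \geq 0$, which lie in $I^1(SU(n))$.

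For (c) lift the image of $v$ in $bu^1(X)$ to a class $g \in I^1(X)$. It factors through some $\Sigma\Sigma^\infty\CP^n$, since $X$ is finite. The class $\Sigma c \circ g$ is the image of $v$ under $bsu \to bu \to \Sigma^2H\Z$ and therefore vanishes.
\end{proof}

\subsection{The logarithm over the Witt vectors}
Fix a prime $p$. Let $W$ be the ring of Witt vectors of $\overline{\F}_p$ and let $\varphi$ be its Frobenius automorphism. Since $\overline{\F}_p$ is algebraically closed and $W$ is $p$-complete, the sequence
\begin{equation} \label{eqn:lang}
	0 \to \Z_p \to W \xrightarrow{1 - \varphi} W \to 0
\end{equation}
is exact. The finite \'etale $\Z_p$-algebras $W(\F_{p^m})$ lift functorially to \'etale $E_\infty$-algebras over $\Sph_p$ \cite[Thm.\ 7.5.0.6]{HA}. Let $\Sph_W$ be the $p$-completion of their colimit. For $A \in \{R, KU\}$ we define $A_W = (A \wedge \Sph_W)_p$. This is an $E_\infty$-algebra over $A_p$ with an automorphism $\varphi$. The homotopy groups of $A$ are finitely generated, so $\pi_*(A_W) = \pi_*(A) \otimes W$ with $\varphi$ acting on the second factor. Likewise $KU_W^*(X) = K^*(X) \otimes W$.

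\begin{lemma} \label{lem:descent}
Every class in $sl_1(R_W)^1(X)$ that is fixed by $\varphi$ is the image of a class in $sl_1(R_p)^1(X)$.
\end{lemma}

\begin{proof}
As $\varphi$ is an automorphism of $R_p$-algebras, $sl_1(R_p)$ maps to the fiber of $1 - \varphi \colon sl_1(R_W) \to sl_1(R_W)$. On $\pi_k$ with $k \geq 1$ we obtain the tensor product of (\ref{eqn:lang}) with $\pi_k(R)$, which is exact since $W$ is torsion-free. Hence the map to the fiber is an equivalence, and the claim follows from the long exact sequence.
\end{proof}

We need the following result of Rezk \cite[Thm.\ 1.9]{Rezk}. Let $A$ be a $K(1)$-local $E_\infty$-ring, such that $\pi_0(A)$ is torsion-free. There is a map of spectra $\ell \colon gl_1(A) \to A$ and a ring endomorphism $\psi$ of $A^0(X)$ with $\psi(a) \equiv a^p$ modulo $p$. Both are natural, and for $A = KU_p$ the map $\psi$ is the $p$th Adams operation. If $A^0(X)$ is torsion-free and $f - 1 \in A^0(X)$ is nilpotent, then
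\begin{equation} \label{eqn:log}
	\ell(f) = \bigl(1 - \tfrac{1}{p}\psi\bigr)\log(f)\ .
\end{equation}
This applies to $KU_p$ and to $KU_W$. On $\pi_{2k}(KU_p)$ with $k \geq 1$ the logarithm is multiplication by $1 - p^{k-1}$. It therefore induces an equivalence
\begin{equation} \label{eqn:logequiv}
	\ell \colon (bsu_\otimes)_p \xrightarrow{\ \simeq\ } bsu_p\ .
\end{equation}
On $\pi_2$ it vanishes, so the equation $\ell(f) = L - 1$ has no solution over $\Z_p$. This is the reason for extending the coefficients.

\begin{lemma} \label{lem:exponential}
For each $n \geq 1$ there is a map of spectra $e \colon \Sigma^\infty\CP^n \to sl_1(R_W)$, such that up to homotopy
\[
	\ell \circ \rho \circ e = L - 1 \qquad \text{and} \qquad e - \varphi \circ e = j \circ c\ .
\]
\end{lemma}

\begin{proof}
Let $t = L - 1$, so that $KU_W^0(\CP^n) = W[t]/(t^{n+1})$. By naturality $\psi(L) = L^p$. On $W$ the ring homomorphism $\psi$ lifts the $p$th power map and hence agrees with $\varphi$. For $a \in W$ and $k \geq 1$ formula (\ref{eqn:log}) gives
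\begin{equation} \label{eqn:leading}
	\ell(1 + at^k + \dots) = \bigl(a - p^{k-1}\varphi(a)\bigr)t^k + \dots\ ,
\end{equation}
where the dots stand for higher powers of $t$. The operator $1 - p^{k-1}\varphi$ on $W$ is surjective for $k = 1$ by (\ref{eqn:lang}) and bijective for $k \geq 2$. Since $\ell$ is a homomorphism, we can solve for one coefficient after the other and find
\[
	f = 1 + a_1t + \dots + a_nt^n \qquad \text{with} \qquad \ell(f) = t\ .
\]
In particular, $a_1 - \varphi(a_1) = 1$. Consider $u = f\,\varphi(f)^{-1}L^{-1}$. Its linear coefficient vanishes. Moreover $\ell(u) = 0$, because $\ell$ commutes with $\varphi$, $\varphi(t) = t$ and $\ell(L) = 0$. By (\ref{eqn:leading}) for $k \geq 2$ this forces $u = 1$, i.e.
\begin{equation} \label{eqn:frobenius}
	f = L \cdot \varphi(f)\ .
\end{equation}

The ring $R_W^0(\CP^n)$ is a commutative $W$-algebra. We have $(\Lt - 1)^{n+1} = 0$ in it, since $\Lt - 1$ is a reduced class and $\CP^n$ is covered by $n+1$ contractible open sets. So there is a $\varphi$-equivariant homomorphism of $W$-algebras
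\[
	s \colon W[t]/(t^{n+1}) \to R_W^0(\CP^n) \quad ; \quad t \mapsto \Lt - 1\ ,
\]
and $\rho \circ s$ is the identity. Let $e$ be the map representing $s(f) \in 1 + \widetilde{R}_W^0(\CP^n)$. The first equation of the lemma is $\ell(f) = t$. The second one follows by applying the ring homomorphism $s$ to (\ref{eqn:frobenius}).
\end{proof}

\subsection{The multiplicative splitting}

\begin{theorem} \label{thm:splitting}
The map $BGL_1(\Sigma^\infty_+\CP^\infty) \to BGL_1(KU)$ induced by $\rho$ has a section up to homotopy.
\end{theorem}

\begin{proof}
Let $\Phi$ be the fiber of $gl_1(R) \to gl_1(KU)$. A twist over a space $Y$ lifts to $R$ if and only if it lies in the kernel of the boundary map
\[
	\delta \colon gl_1(KU)^1(Y) \to \Phi^2(Y)\ .
\]
For $k \geq 0$ the group $\pi_k(R)$ is finitely generated and has the same rank as $\pi_k(KU)$. The powers of $\beta$ show that $\pi_k(R) \to \pi_k(KU)$ is surjective, and it is bijective for $k = 0$. Thus all homotopy groups of $\Phi$ are finite, and so are the groups $\Phi^*(X)$ of a finite complex.

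The space $BGL_1(KU)$ is simple with finitely generated homotopy groups, so it has a CW-model with finite skeleta. The $\lim^1$-term in the Milnor sequence for $\Phi^2(BGL_1(KU))$ vanishes by the finiteness just observed. To lift the universal twist it therefore suffices to show that $\delta = 0$ for every finite complex $X$.

The kernel of $\delta$ contains the twists associated to spherical fibrations, which come from $gl_1(\Sph)$, and the ordinary twists, which factor through $j$. Given any twist, we subtract the twist of a real line bundle to remove its class in $H^1(X,\Z/2)$ and then an ordinary twist to remove its class in $H^3(X,\Z)$. The result comes from $bsu_\otimes^1(X)$. It remains to prove that $\delta$ vanishes on this group.

The finite group $\Phi^2(X)$ is the product of the groups $\Phi_p^2(X)$, so we may complete at a prime $p$. By finite generation of the homotopy groups, $sl_1(R_p)$ and $sl_1(KU_p)$ are the $p$-completions of $sl_1(R)$ and $sl_1(KU)$, and $\Phi_p$ is the fiber of the map between them. We have to show that
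\[
	\delta_p \colon (bsu_\otimes)_p^1(X) \to \Phi_p^2(X)
\]
is zero. By (\ref{eqn:logequiv}) the logarithm identifies its domain with $bsu^1(X) \otimes \Z_p$. For $v \in bsu^1(X)$ let $\tau_v$ be the element corresponding to $v \otimes 1$. These elements exhaust the domain modulo every power of $p$, and the target is a finite $p$-group. Hence it is enough to lift each $\tau_v$ to $sl_1(R_p)^1(X)$.

Choose $g$ and $n$ for $v$ as in Lemma~\ref{lem:additive}~(c), choose $e$ as in Lemma~\ref{lem:exponential} and define
\[
	\alpha = \Sigma e \circ g \in sl_1(R_W)^1(X)\ .
\]
These two lemmas give
\[
	\alpha - \varphi(\alpha) = \Sigma j \circ \Sigma c \circ g = 0 \qquad \text{and} \qquad \ell(\rho(\alpha)) = v \otimes 1 \in K^1(X) \otimes W\ .
\]
By Lemma~\ref{lem:descent} the class $\alpha$ comes from some $\alpha_0 \in sl_1(R_p)^1(X)$. Let $a \in H^3(X,\Z_p)$ be the image of $\rho(\alpha_0)$ under the Postnikov section $sl_1(KU_p) \to \Sigma^2H\Z_p$ and put $\alpha_1 = \alpha_0 - j(a)$. Since $\rho \circ j$ splits the Postnikov section, $\rho(\alpha_1)$ is the image of some $\tau' \in (bsu_\otimes)_p^1(X)$. The map $\ell \circ \rho \circ j \colon \Sigma^2H\Z_p \to KU_p$ is null, because its domain is $K(1)$-acyclic and its target is $K(1)$-local. Consequently $\ell(\tau') = \ell(\rho(\alpha_0))$ in $K^1(X) \otimes \Z_p$, and this class maps to $v \otimes 1$ in $K^1(X) \otimes W$. The homomorphism
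\[
	bsu^1(X) \otimes \Z_p \to K^1(X) \otimes \Z_p \to K^1(X) \otimes W
\]
is injective by Lemma~\ref{lem:additive}~(a) and the faithful flatness of $W$ over $\Z_p$. Therefore $\tau' = \tau_v$, and $\alpha_1$ is the required lift.
\end{proof}

\begin{remark}
The section is a map of spaces. We do not claim that it respects the tensor product of twists.
\end{remark}

\section{Higher twists from ordinary twists}

\subsection{Construction of the fibration} \label{sec:fibration}
Let $Y$ be a simply connected based finite complex with a based map $y \colon Y \to K(\Z,3)$. A \emph{retractive space} over $Y$ is a space $F$ together with maps $Y \to F \to Y$ whose composition is the identity. It is a space over $K(\Z,3)$ via the retraction, and we define $\widetilde{T}(F)$ to be the cofiber of $T(Y) \to T(F)$. Taking the homotopy fiber $P$ of the retraction identifies the $\infty$-category of retractive spaces with that of based $\Omega Y$-spaces. In these terms
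\[
	\widetilde{T}(F) \simeq \Sigma^\infty P \wedge_{\Sigma^\infty_+\Omega Y} R\ .
\]
The retractive space $Y \vee S^n$ corresponds to the free object $P = \Sigma^n(\Omega Y_+)$, so $\widetilde{T}(Y \vee S^n) \simeq \Sigma^nR$. On endomorphism spaces $\widetilde{T}$ induces the composition
\begin{equation} \label{eqn:end}
	\Omega^n\Sigma^n(\Omega Y_+) \to \Omega^\infty\Sigma^\infty_+\Omega Y \to \Omega^\infty R
\end{equation}
of the stabilization with the map given by $\Omega y$. Let $G(Y,n)$ be the space of self-equivalences of the retractive space $Y \vee S^n$. Since $\widetilde{T}$ is a functor, it yields a map
\begin{equation} \label{eqn:BG}
	BG(Y,n) \to BGL_1(R)\ .
\end{equation}

\begin{theorem} \label{thm:fibration}
For every twist $\tau$ over $X$ there are a fibration $q \colon E_0 \to X$, whose fibers have the homotopy type of a simply connected finite complex, and a class $h \in H^3(E_0,\Z)$, such that $q_!KU_h \simeq \tau$.
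\end{theorem}

\begin{proof}
Let $d \geq \max\{\dim(X),3\}$. Choose $Y$ so that $y$ is $(d+1)$-connected and let $n \geq d+2$ be even. The first map in (\ref{eqn:end}) is $(n-1)$-connected by the Freudenthal theorem and the second one is $d$-connected. Hence (\ref{eqn:BG}) is $(d+1)$-connected. By Thm.\ \ref{thm:splitting} the twist lifts to a map $\widetilde{\tau} \colon X \to BGL_1(R)$, and this lifts further to $BG(Y,n)$. We obtain a functor $x \mapsto F_x$ from $X$ to retractive spaces over $Y$ with $F_x \simeq Y \vee S^n$, such that $x \mapsto \widetilde{T}(F_x)$ is the local system $\Sigma^n\widetilde{\tau}$.

We still have to remove the contribution of $Y$. Consider $Y \times S^3$ as a space over $K(\Z,3)$ via the sum of $y$ and $\iota$. It contains $Y = Y \times \{\ast\}$, and we form the homotopy pushout
\[
	F'_x = F_x \cup_Y (Y \times S^3) \simeq (Y \times S^3) \vee S^n
\]
in spaces over $K(\Z,3)$. There is a cofiber sequence
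\[
	T(Y \times S^3) \to T(F'_x) \to \widetilde{T}(F_x)\ ,
\]
which is natural in $x$. Its first term is $T(Y) \wedge_R T(S^3)$ and becomes zero over $KU$ by (\ref{eqn:S3}). Therefore $x \mapsto T(F'_x) \wedge_R KU$ is the local system $\Sigma^n\tau \simeq \tau$. The functor $x \mapsto F'_x$ classifies a fibration $q \colon E_0 \to X$ together with a map $h \colon E_0 \to K(\Z,3)$, and the claim follows from (\ref{eqn:thom}).
\end{proof}

\subsection{Comparison with bundles of Cuntz algebras}
Consider a fibration over a finite complex whose fiber has the homotopy type of a finite complex. The open fiber smoothing theorem of Casson and Gottlieb \cite{CG} states that it is fiber homotopy equivalent to a bundle whose fiber is an open smooth manifold $U$ and whose structure group is the diffeomorphism group of $U$. We use it in the following form.

\begin{lemma} \label{lem:smoothing}
Every such fibration over $X$ is fiber homotopy equivalent to a fiber bundle $E \to X$, where $E$ is an open subset of $X \times \R^N$ and $N$ is even.
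\end{lemma}

\begin{proof}
Let $q \colon E_1 \to X$ be the bundle provided by \cite{CG}. Choose a finite trivializing cover with projections $u_i \colon E_1|_{V_i} \to U$, a subordinate partition of unity $(\lambda_i)$ and a proper smooth embedding $\kappa$ of $U$ into an even-dimensional Euclidean space. Then
\[
	z \mapsto \bigl(q(z), (\lambda_i(q(z))\,\kappa(u_i(z)))_i\bigr)
\]
is a closed embedding $E_1 \to X \times \R^N$. It is a smooth embedding on each fiber, with derivatives depending continuously on the base point. Let $\nu \to E_1$ be its fiberwise normal bundle. By the tubular neighborhood theorem with parameters, $\nu$ is homeomorphic over $X$ to an open neighborhood $E$ of $E_1$. Over a small contractible open set $V \subset X$ the vector bundle $\nu$ on $V \times U$ is pulled back from $U$. Hence $E \to X$ is locally trivial, and $E \to E_1$ is a fiber homotopy equivalence.
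\end{proof}

\begin{theorem} \label{thm:main}
Let $X$ be a finite CW-complex.
\begin{enumerate}[(a)]
	\item For every $\Oinf \otimes \K$-bundle $\cA \to X$ there is a geometric twist $(E,\cK)$, such that the continuous-trace algebra $C_0(E,\cK)$ is $KK_X$-equivalent to $C(X,\cA)$.
	\item Call two geometric twists equivalent if their algebras $C_0(E,\cK)$ are $KK_X$-equivalent. The equivalence classes form a group under the product from Def.\ \ref{def:geometric}, and $(E,\cK) \mapsto q_!KU_h$ is an isomorphism from this group onto $[X,BGL_1(KU)]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Thm.\ \ref{thm:fibration} to $\tau = KU^{\cA}$ and replace $E_0$ by the bundle $E$ from Lemma~\ref{lem:smoothing}. Let $\cK \to E$ be a bundle of compact operators with Dixmier-Douady class $h$. By Lemma~\ref{lem:duality} we have
\[
	KU^{\cB(E,\cK)} \simeq q_!KU_h \simeq KU^{\cA}\ .
\]
Thus $(E,\cK)$ is a geometric twist, and Lemma~\ref{lem:KKX} provides the $KK_X$-equivalence. This proves (a).

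For any geometric twist the local system $q_!KU_h \simeq KU^{\cB(E,\cK)}$ is a twist. By (K3) and Lemma~\ref{lem:KKX}, the algebra $C_0(E,\cK)$ is $KK_X$-equivalent to $C(X,\cA)$ for exactly one isomorphism class of bundles $\cA$, namely the one with $KU^{\cA} \simeq q_!KU_h$. So the map in (b) is well-defined and injective. It is surjective by (a) and preserves products by (K2).
\end{proof}

\begin{corollary} \label{cor:universal}
For each $d \geq 1$ there are an open set $F \subset \R^N$ and a bundle of compact operators $\cK \to F$, such that $C_0(F,\cK)$ is $KK$-equivalent to $\C$ and every twist over a finite complex of dimension at most $d$ is of the form $KU^{\cB}$ for a bundle $\cB$ with fiber $C_0(F,\cK)$.
\end{corollary}

\begin{proof}
Apply Thm.\ \ref{thm:main} to the universal twist over a finite $d$-skeleton of $BGL_1(KU)$ and pull back $\cB(E,\cK)$ along the classifying map.
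\end{proof}

\begin{corollary} \label{cor:groups}
Let $\tau$ be a twist over $X$, let $(E,\cK)$ be a geometric twist representing it and let $P \to E$ be the principal $\Aut(\K)$-bundle of $\cK$. Then
\[
	K^{-i}_\tau(X) \cong K_i(C_0(E,\cK)) \qquad \text{and} \qquad K_i^\tau(X) \cong K_i^{KU_h}(E) \cong \colim_k \Omega^{\rm fr}_{i+2k}(P)\ ,
\]
where the colimit of framed bordism groups is formed over multiplication by $\beta$.
\end{corollary}

\begin{proof}
The first isomorphism is (K1), and the second one is $\colim_X q_! \simeq \colim_E$. The last one follows from (\ref{eqn:thom}), Snaith's theorem and the Pontrjagin-Thom isomorphism, since $T(E) \simeq \Sigma^\infty_+P$.
\end{proof}

Thus every higher twisted $K$-homology class is represented by a closed framed manifold with a map to $E$ and a trivialization of the pullback of the gerbe. Since $E$ has the homotopy type of a finite complex, the cycle models for ordinary twists in \cite{BCW} also describe $K_*^\tau(X)$.

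\subsection{Compact fibers}
We now show that open manifolds cannot be avoided in Thm.\ \ref{thm:main}. Let $\Kalg(A)$ be the algebraic $K$-theory spectrum of a ring spectrum $A$ and let $\Aalg(F)$ be Waldhausen's algebraic $K$-theory spectrum of a space $F$. A local system of perfect $A$-modules on $X$ defines a map $X \to \Omega^\infty\Kalg(A)$. The proof uses the following three results.
\begin{enumerate}[(i)]
	\item For a bundle $E \to X$ of compact topological manifolds, possibly with boundary, the parametrized Euler characteristic $x \mapsto \chi(E_x) \in \Omega^\infty\Aalg(E_x)$ lifts along the fiberwise assembly map $(E_x)_+ \wedge \Aalg(\ast) \to \Aalg(E_x)$ \cite{DWW}.
	\item The linearization $\Aalg(\ast) \to \Kalg(\Z)$ is a rational equivalence \cite{Wald}, and the rational homotopy of $\Kalg(\Z)$ is concentrated in the degrees $0, 5, 9, 13, \dots$ \cite{Borel}.
	\item Rationally, $BSL_1(ku) \to \Omega^\infty\Kalg(ku) \to \Omega^\infty\Kalg(\Z)$ is a split fiber sequence and $\Kalg(ku) \to \Kalg(KU)$ is injective on homotopy groups \cite{AR}.
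\end{enumerate}

\begin{theorem} \label{thm:compact}
Let $q \colon E \to X$ be a bundle of compact topological manifolds, possibly with boundary, and let $\cK \to E$ be a bundle of compact operators. If $C(E,\cK)$ is $KK_X$-equivalent to $C(X,\cA)$ for an $\Oinf \otimes \K$-bundle $\cA$, then a nonzero multiple of the twist $KU^{\cA}$ is ordinary.
\end{theorem}

\begin{proof}
Let $-h$ be the class of $\cK$. Evaluation at points gives a map $KU^{\cB(E,\cK)} \to q_*KU_{-h}$. It is an equivalence by (K1) and homotopy invariance, since the fibers are compact and homotopy equivalent to finite complexes. The local system $q_*KU_{-h}$ is dual to $\tau = q_!KU_h$, whose values are perfect. By Lemma~\ref{lem:KKX}, $\tau$ is therefore the twist inverse to $KU^{\cA}$. We have to prove that its components with $k \geq 2$ in
\[
	gl_1(KU)^1(X) \otimes \Q \cong \bigoplus_{k \geq 1} H^{2k+1}(X,\Q)
\]
vanish. This can be checked on a double cover of $X$, and it is not affected by adding a class pulled back from $X$ to $h$. So we may assume that $\tau$ lifts to a map $X \to Z = \Omega^\infty\Sigma\,bsu_\otimes$.

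Let $C$ be the cofiber of the composition
\[
	\gamma \colon K(\Z,3)_+ \wedge \Aalg(\ast) \to \Aalg(K(\Z,3)) \simeq \Kalg(R) \to \Kalg(ku) \to \Kalg(KU)\ .
\]
The map $h$ sends $\chi(E_x)$ to the class of the $R$-module $T(E_x)$. By (i), the naturality of assembly and (\ref{eqn:thom}), the map $X \to \Omega^\infty\Kalg(KU)$ defined by $\tau$ factors through $\Omega^\infty\gamma$. Hence the composition
\begin{equation} \label{eqn:null}
	X \to Z \to \Omega^\infty\Kalg(KU) \to \Omega^\infty C
\end{equation}
is null-homotopic.

Rationally the domain of $\gamma$ is $\Aalg(\ast) \vee \Sigma^3\Aalg(\ast)$. By (ii) only the first summand contributes in odd degrees $\geq 5$, and it maps isomorphically to the rational homotopy of $\Kalg(\Z)$. The groups $\pi_*(Z) \otimes \Q$ lie in these degrees and inject into the kernel of $\pi_*\Kalg(ku) \otimes \Q \to \pi_*\Kalg(\Z) \otimes \Q$ by (iii). Together with the second part of (iii) this shows that $Z \to \Omega^\infty C$ is injective on rational homotopy groups.

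Choose a map of spectra $C \to (\Sigma\,bsu_\otimes)_\Q$ that splits this injection. The composition $Z \to \Omega^\infty C \to Z_\Q$ is a rational equivalence, so it differs from the rationalization by a self-equivalence of $Z_\Q$. Since (\ref{eqn:null}) is null-homotopic, so is $X \to Z \to Z_\Q$. This means that $\tau$ is a torsion element.
\end{proof}

\begin{remark}
The obstruction disappears after taking the product with a torus. Let $(E_0,h)$ be the fibration from Thm.\ \ref{thm:fibration} for $-\tau$. By the closed fiber smoothing theorem of \cite{CG}, $E_0 \times (S^1)^m \to X$ is for large $m$ fiber homotopy equivalent to a bundle $q' \colon E' \to X$ of compact smooth manifolds with boundary. Duality gives $q'_*KU_{-h} \simeq \tau \wedge_{KU} KU^{C((S^1)^m)}$. Thus $K^*_\tau(X \times (S^1)^m)$ is an ordinary twisted $K$-group of the compact space $E'$.
\end{remark}

\section{Higher twists over spheres}
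For $k \geq 1$ the twists over $S^{2k+1}$ form the group $\pi_{2k}(KU) = \Z\,\beta^k$. The corresponding bundles of $C^*$-algebras were built from linking algebras in \cite[Sec.\ 4]{Pen}. We now write down fibrations which represent them.

Take $Y = S^3$, $y = \iota$ and $n = 2$ in Sec.\ \ref{sec:fibration}. Let $P = \Sigma^2(\Omega S^3_+)$ be the homotopy fiber of the retraction $S^2 \vee S^3 \to S^3$. Then
\[
	\pi_{2k}(G(S^3,2)) \cong \pi_{2k+2}(P) = \ker\bigl(\pi_{2k+2}(S^2 \vee S^3) \to \pi_{2k+2}(S^3)\bigr)\ .
\]
Let $\iota_2$ and $\iota_3$ be the inclusions of the two spheres. The iterated Whitehead products
\[
	w_0 = \iota_2\ , \qquad w_k = [\iota_3, w_{k-1}]
\]
lie in $\pi_{2k+2}(P)$. For $b \in \Z$ let $q \colon E_{k,b} \to S^{2k+1}$ be the fibration with fiber $S^2 \vee S^3$ and clutching function $b\,w_k$. The retractions of the fibers combine to a map $E_{k,b} \to S^3$. Let $h \in H^3(E_{k,b},\Z)$ be the pullback of the generator.

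\begin{theorem} \label{thm:spheres}
The local system $q_!KU_h$ on $S^{2k+1}$ is the twist $\pm b\,\beta^k$, where the sign depends only on $k$.
\end{theorem}

\begin{proof}
By (\ref{eqn:S3}) the functors $T$ and $\widetilde{T}$ agree after extension to $KU$. Hence $q_!KU_h$ is the twist given by the image of $b\,w_k$ under (\ref{eqn:end}) and $\rho$. The Pontrjagin ring $H_*(\Omega S^3)$ is polynomial on a class $z$ of degree two, and $\widetilde{H}_*(P)$ is the free module over it generated by the Hurewicz image of $\iota_2$. Under the Hurewicz map of $P$, Whitehead multiplication by $\iota_3$ corresponds up to sign to the action of $z$. So $w_k$ has Hurewicz image $\pm z^k$. The ring homomorphism $H_*(\Omega S^3,\Q) \to H_*(\CP^\infty,\Q) \cong \pi_*(R) \otimes \Q$ sends $z$ to $\pm\beta$. Since $\pi_{2k}(KU)$ is torsion-free, $w_k$ is mapped to $\pm\beta^k$.
\end{proof}

Lemma~\ref{lem:smoothing} turns $(E_{k,b},h)$ into a geometric twist $(E,\cK)$. The limit of the twist $b\,\beta^k$ over $S^{2k+1}$ is the fiber of multiplication by $b\,\beta^k$ on $KU$. For $b \neq 0$ we obtain
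\[
	K_0(C_0(E,\cK)) = 0\ , \qquad K_1(C_0(E,\cK)) \cong \Z/b\Z\ ,
\]
in agreement with the higher twisted $K$-groups calculated in \cite[Sec.\ 4]{Pen}. If in addition $k \geq 2$, then Thm.\ \ref{thm:compact} shows that no bundle of compact manifolds represents this twist.

\end{document}
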